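# The cost of computing pseudospectra of random operators on discrete groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Local patches determine the pseudospectra of a band operator with error control, but a random operator has exponentially many patches. We determine when this cost can be avoided. On $\mathbb Z$, and on every virtually free group, the almost sure pseudospectra can be computed to accuracy $1/n$ in polynomial time. On surface groups the cost is quasi-polynomial. On $\mathbb Z^d$, and on every group of polynomial growth of degree $d\ge2$, it is $\exp(n^{d-1+o(1)})$. The algorithms are unconditional. Under the exponential time hypothesis the last two bounds are optimal, and polynomial time is possible on a finitely generated group only if the group is virtually free.

## 1 Introduction and overview

Chandler-Wilde, Lindner and Seifert [1] enclose the pseudospectra of a band operator on an Abelian group by those of its finite local patches. On $\mathbb Z^d$, patches of diameter $n$ give an error of order $1/n$. Every patch has to be inspected, and in a random operator every possible patch occurs. We ask how much of this work is really necessary, allowing arbitrary algorithms and non-Abelian groups.

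**The problem.** Attach independent random letters from a finite alphabet $\Sigma$ to the points of a group $G$. Let each row of a band operator $A$ be a given function of the nearby letters. The number
$$\mu(A-\lambda I)=\|(A-\lambda I)^{-1}\|^{-1}$$
is almost surely constant, and its sublevel sets in $\lambda$ are the pseudospectra. The task is to compute it to within $1/n$. We write $N$ for the length of the input, with $n$ in unary.

**The answer.** Theorems 5.2 and 5.4 give the following running times. The last column assumes the exponential time hypothesis (ETH), and $c>0$ is arbitrary.

| group | patterns in a ball of radius $n$ | sufficient time | impossible time |
|---|---|---|---|
| $\mathbb Z$ | $\lvert\Sigma\rvert^{\Theta(n)}$ | $N^{O(1)}$ | |
| free, of rank $\ge2$ | $\lvert\Sigma\rvert^{\exp\Theta(n)}$ | $N^{O(1)}$ | |
| surface group, genus $\ge2$ | $\lvert\Sigma\rvert^{\exp\Theta(n)}$ | $N^{O(\log n)}$ | $N^{o(\log N)}$ |
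| polynomial growth, degree $d\ge2$ | $\lvert\Sigma\rvert^{\Theta(n^d)}$ | $N^{O(n^{d-1})}$ | $N^{O(n^{d-1-c})}$ |

Moreover, under ETH, **the problem can be solved in polynomial time if and only if $G$ is virtually free.**

So the number of patches is the wrong measure of cost. Hyperbolic plane lattices have far more patches than $\mathbb Z^2$, yet they are far cheaper. What matters is the size of the separators in a well-chosen truncation window. We minimise over the letters and the vector simultaneously, one separator at a time.

**Related work.** The patch method is developed in [2, 1, 4, 5, 6], and [6] names the number of patches as its price. For the Feinberg–Zee operator, the enclosures in [3] use $2^{n-1}$ matrices of order $n$. Overlaps between patches are exploited in [7], but each patch is still visited.

We borrow several ideas from the theory of algorithms. Dynamic programming with discretised continuous variables appears in [12, 13]. Our decomposition of surface groups adapts the planar technique of Baker [10] and Eppstein [11]. Quasi-polynomial complexity in the hyperbolic plane was found for finite graph problems by Kisfaludi-Bak [14]. The use of grid minors follows Grohe [15], and the use of short PCPs follows Marx [16]. The exponent $d-1$ is known for constraint problems on finite grids [17].

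What is new here is the classification for spectra of infinite operators. It requires handling exponentially large windows in polynomial time, and turning violated constraints into a spectral gap of nearly the size of the truncation penalty.

**Structure of the paper.** Section 2 fixes notation. Sections 3 and 4 contain the constructions behind the upper and the lower bounds, and Section 5 proves the main results. Section 6 gives examples, including a single hard operator on $\mathbb Z^2$. Section 7 discusses extensions and limitations.

## 2 Notations and tools

Let $G$ be an infinite group with unit $o$ and a finite generating set $S=S^{-1}\not\ni o$. Its Cayley graph has the edges $\{g,gs\}$, $s\in S$, and $B_R$ is the ball of radius $R$ around $o$. Fix a range $r\ge1$ and a block size $m\ge1$. Constants $C$, and those in $O(\cdot)$, depend only on $G,S,r,m$.

**Random band operators.** A *rule* $a$ consists of a finite alphabet $\Sigma$ and tables $a_s:\Sigma^{B_r}\to\mathbb Q(i)^{m\times m}$, $s\in B_r$, with entries of modulus at most $1$. For $\omega\in\Sigma^G$ it defines an operator on $\ell^2(G,\mathbb C^m)$ by
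$$(A_\omega x)_g=\sum_{s\in B_r}a_s\big((\omega_{gh})_{h\in B_r}\big)\,x_{gs}.$$
We have $\|A_\omega\|\le\sum_s\max\|a_s\|\le M:=m|B_r|$.

Following Davies [8], call $\omega$ *pseudo-ergodic* if it contains a left translate of every finite pattern. This holds almost surely for i.i.d. letters whose law has full support.

**The lower norm.** For $Z\subset G$ put
$$\nu_Z(a):=\inf\big\{\|A_\omega x\|:\ \omega\in\Sigma^G,\ \|x\|=1,\ \operatorname{supp}x\subset Z\big\},\qquad \nu(a):=\nu_G(a).$$
Then $\nu_{gZ}(a)=\nu_Z(a)\ge\nu(a)$. Finitely supported vectors are dense, and each of them sees only finitely many letters. Hence $A=A_\omega$ has lower norm $\nu(a)$ whenever $\omega$ is pseudo-ergodic. The transpose of $A$ comes from a rule $a^*$ of range $2r$, and
$$\mu(A):=\|A^{-1}\|^{-1}=\min\{\nu(a),\nu(a^*)\},\tag{2.1}$$
where $\mu(A)=0$ if $A$ is not invertible. The closed pseudospectra are $\operatorname{Spec}_\varepsilon A=\{\lambda:\mu(A-\lambda I)\le\varepsilon\}$.

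**The problem $\mathrm P(G)$.** *Given a rule $a$ and an integer $n\ge2$ in unary, output a rational number within $1/n$ of (2.1).*

Time is counted in bit operations. The input length satisfies $N\ge\max\{n,|\Sigma|\}$. A bounded spectral parameter $\lambda\in\mathbb Q(i)$ can be absorbed into the rule after rescaling.

**Localisation.** The next lemma is the commutator argument of [1, §5.1], written for a general partition of unity as in [9].

**Lemma 2.1.** *Let $x\neq0$, and let $\varphi_k:G\to[0,1]$ be countably many functions with $\sum_k\varphi_k^2=1$. Suppose that $\sum_k|\varphi_k(g)-\varphi_k(gs)|^2\le\theta^2$ whenever $s\in B_r$ and $x_{gs}\ne0$. Then, for some $k$, we have $\varphi_kx\neq0$ and*
$$\frac{\|A_\omega(\varphi_kx)\|}{\|\varphi_kx\|}\le\frac{\|A_\omega x\|}{\|x\|}+M\theta .$$

**Proof.** The entry of $A_\omega(\varphi_kx)-\varphi_kA_\omega x$ at $g$ is $\sum_s a_s(\cdots)\,(\varphi_k(gs)-\varphi_k(g))\,x_{gs}$. By Minkowski's inequality, its $\ell^2$ norm over all $(g,k)$ is at most $M\theta\|x\|$. Hence
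$$\Big(\sum_k\|A_\omega(\varphi_kx)\|^2\Big)^{1/2}\le\|A_\omega x\|+M\theta\|x\|.$$
Since $\sum_k\|\varphi_kx\|^2=\|x\|^2$, the claim follows. ∎

**Quoted results.** A *constraint graph* is a finite loopless multigraph $(\mathcal V,\mathcal E)$ with a finite colour set $\Lambda$ and, for each edge, a set of allowed pairs of colours. We call the vertices *variables* and the edges *constraints*. We use four known facts.

- **(F1)** ETH asserts that, for some $c>0$, 3-SAT with $v$ variables cannot be decided in time $O(2^{cv})$. By [18], it implies the same statement with $v$ the length of the formula, and for 3-colourability of graphs with $v$ vertices.

- **(F2)** (Dinur [19, §§4, 8].) A 3-SAT formula of length $v$ can be turned, in polynomial time, into a constraint graph of bounded degree with a fixed colour set and at most $v(\log v)^{O(1)}$ constraints. If the formula is satisfiable, so is the graph. Otherwise every colouring violates at least $\eta|\mathcal E|$ constraints, where $\eta>0$ is absolute.

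- **(F3)** If $G$ is not virtually free, its Cayley graph has infinite treewidth [20], and so contains every finite square grid as a minor [21].

- **(F4)** Let $G$ have polynomial growth of degree $d$. Then $C^{-1}R^d\le|B_R|\le CR^d$ for $R\ge1$. The group is linear over $\mathbb Z$, so $B_R$ can be listed in time $R^{O(1)}$; see [24]. Every $z:B_R\to\mathbb C$ with mean $\bar z$ satisfies the Poincaré inequality
$$\|z-\bar z\|^2\le CR^2\|\nabla z\|^2;$$
see [22, Ch. 3 and Appendix A].

Here and below, $\|\nabla z\|^2$ is the sum of $|z_p-z_{p'}|^2$ over the Cayley edges inside the domain of $z$.

## 3 Groups and their tree decompositions

Let $\varnothing\ne Z\subset G$. A *periodic tree decomposition* for $Z$, of *width* $w$ and *size* $L\ge w$, consists of:

- a subgroup $H$ with $HZ=Z$;
- a forest $T$ with degrees at most $C$, on whose nodes $H$ acts freely, by automorphisms, with at most $L$ orbits;
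- *bags* $\beta(t)\subset G$ for $t\in T$, with $|\beta(t)|\le w$ and $\beta(ht)=h\beta(t)$ for $h\in H$.

We require two properties.

- **(T1)** Every ball $gB_r$ that meets $Z$ lies in the bag of some node $t(g)$.
- **(T2)** For each $g\in G$, the *nodes of $g$*, that is, the $t$ with $g\in\beta(t)$, form a subtree with at most $L$ nodes. This subtree may be empty.

We choose $g\mapsto t(g)$ to be $H$-equivariant. The decomposition is then described by finite data. For one node $t$ in each orbit, we list its neighbours, the sets $\beta(t)$ and $\beta(t)\cap Z$, the overlaps with neighbouring bags, and the balls $gB_r$ with $t(g)=t$.

**Proposition 3.1.** *In each of the following cases one can construct, in time $n^{O(1)}$, a periodic tree decomposition of size $n^{O(1)}$ for a set $Z$ such that*
$$\nu(a)\le\nu_Z(a)\le\nu(a)+1/n\quad\text{for every rule }a.$$

*a) $G$ is free. The width is $O(1)$.*

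*b) $G$ is the fundamental group of a closed orientable surface of genus $\gamma\ge2$. The width is $O(\log n)$.*

*c) $G$ has polynomial growth of degree $d\ge2$. The width is $O(n^{d-1})$.*

**Proof.** Changing $S$ only changes $r$, so we may choose the generators.

**a)** Take $Z=H=G$, let $T$ be the Cayley tree, and put $\beta(t)=tB_r$.

**b)** Write $G=\langle s_1,s_1',\dots,s_\gamma,s_\gamma'\mid\prod_i[s_i,s_i']\rangle$. The Cayley graph is the 1-skeleton of a tiling of the plane by $4\gamma$-gons, and $G$ acts simply transitively on the faces.

The group $(\mathbb Z/2)\wr(\mathbb Z/k)$ has order $q=k2^k$ and diameter at most $3k$ in its two usual generators. Send $s_1',s_2'$ to these two, and all other generators of $G$ to the unit. This defines a surjective homomorphism. Let $H$ be its kernel and put
$$Z:=\{g:\ gB_{3r}\cap H=\varnothing\}.$$

*The error.* The set $Z$ is a union of $q'\ge q-|B_{3r}|$ cosets of $H$. Apply Lemma 2.1 to the functions $\chi_{gZ}/\sqrt{q'}$, indexed by $gH\in G/H$. We may take $\theta^2=2(q-q')/q'$. So the error is at most $1/n$ for a suitable $k=O(\log n)$.

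*The forest.* Lift a breadth-first spanning tree of the finite quotient to the Cayley graph of $G$. This partitions $G$ into trees with $q$ vertices and depth at most $3k$, rooted at the points of $H$. Colour their edges red. Also colour the edges $\{h,hs_1\}$, $h\in H$, red. Since $s_1\in H$ has infinite order, every red component is infinite.

The nodes of $T$ are the faces, and two faces are joined across each edge that is not red. A cycle in $T$ would enclose a finite red component, so $T$ is a forest. The group $H$ acts freely on its nodes with $q$ orbits.

For $g\notin H$, let $P_g$ be the tree formed by $g$ and its descendants, and let $T_g$ be the set of faces touching $P_g$. A simple closed curve running closely around $P_g$ visits exactly the faces in $T_g$. It crosses a red edge only once, namely the edge from $g$ to its parent. Hence $T_g$ is connected in $T$. Also $|T_g|\le4\gamma q$.

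*The bags.* If $gB_r\cap H=\varnothing$, let the nodes of $g$ be $\bigcup_{g'\in gB_r}T_{g'}$. Other sites get no nodes. The union is connected, because $gB_r$ is connected and adjacent vertices share a face. This gives (T2) with $L=O(q)$.

If $gB_r$ meets $Z$, then $gB_{2r}$ misses $H$, so $gB_r$ lies in the bag of any face at $g$. This is (T1).

A face belongs to $T_{g'}$ only if $g'$ lies on the path from one of its $4\gamma$ vertices to the root. So the width is at most $12\gamma k|B_r|$. All the finite data lie in a ball of radius $O(k)$, which Dehn's algorithm lists in time $n^{O(1)}$.

**c)** *The error.* Let $\psi(g)=\max\{0,\ell-|g|\}$ and $\varphi_k(g)=\psi(k^{-1}g)/\|\psi\|$ for $k\in G$. Lemma 2.1 applies with
$$\theta^2=\frac{r^2|B_{\ell+r}|}{(\ell/2)^2\,|B_{\lfloor\ell/2\rfloor}|}\le \frac C{\ell^2}.$$
So we can take $Z=B_\ell$ with $\ell=O(n)$.

*An ordering with small cuts.* Let $\partial X$ be the set of edges with exactly one end in $X$. Its size is subadditive under unions and intersections. The sets $\partial B_R$ are disjoint for different $R$. So, for each $j\ge0$, some ball $X_j=B_R$ with $2^j\le R<2^{j+1}$ has $|\partial X_j|\le C2^{j(d-1)}$.

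By (F4), a greedily chosen maximal separated subset of $X_j$ gives a cover of $X_j$ by at most $C$ translates $h_iX_{j-1}$. Order $X_j$ recursively: list the points in $h_1X_{j-1}$, then the new points in $h_2X_{j-1}$, and so on, each time in the order inherited from $X_{j-1}$. Every initial segment has the form
$$X_j\cap\big(h_1X_{j-1}\cup\dots\cup h_{i-1}X_{j-1}\cup h_iI\big),$$
with $I$ an initial segment of $X_{j-1}$. The largest boundary size $b_j$ of an initial segment therefore satisfies $b_j\le b_{j-1}+C2^{j(d-1)}$. As $d\ge2$, we get $b_j=O(2^{j(d-1)})$.

*The bags.* Take the least $j$ with $2^j\ge\ell+r$, and let $g_1,g_2,\dots$ be the points of $X_j$ in order. Let $H$ be trivial, let $T$ be the path $1,\dots,|X_j|$, and put
$$\beta(i):=\bigcup_{i'\le i}g_{i'}B_r\ \cap\ \bigcup_{i'\ge i}g_{i'}B_r .$$
Property (T1) holds since $g_iB_r\subset\beta(i)$, and (T2) holds since the nodes of a site form an interval. If $g\in\beta(i)\setminus g_iB_r$, then $gB_r$ contains an edge of $\partial\{g_1,\dots,g_i\}$. Hence $|\beta(i)|\le|B_r|(1+b_j)=O(n^{d-1})$. ∎

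## 4 Constraint graphs and their operators

A *layout* of a constraint graph in $G$ consists of:

- a finite connected set $U\subset G$;
- a nonempty connected set $K_v\subset U$ for each variable $v$;
- a nonempty set $\Gamma_e\subset K_v\cap K_{v'}$ for each constraint $e$ joining $v$ and $v'$.

Put $\mathcal V_p=\{v:p\in K_v\}$. The *load* of the layout is $b=\max_p|\mathcal V_p|$.

Call $U'\subset U$ *consistent* if there are colourings $\sigma_p:\mathcal V_p\to\Lambda$, $p\in U'$, with two properties. Colourings at adjacent points agree on their common variables, and $\sigma_p$ satisfies $e$ whenever $p\in\Gamma_e$.

**Proposition 4.1.** *Given a layout and an integer $\kappa\ge1$, put $\tau=1/(3|S|\kappa)$. There is an explicit rule with $r=1$, $m=|S|+2$ and $|\Sigma|\le|U||\Lambda|^b$, whose operators are real symmetric, such that:*

*a) If the constraint graph is satisfiable, then $\mu(A)=0$.*

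*b) If*
$$\|z\|\le\kappa\|\nabla z\|\quad\text{for all }z:U\to\mathbb C\text{ with consistent support},\tag{4.1}$$
*then $\mu(A)\ge\tau/2$.*

*c) If the constraint graph is unsatisfiable, then (4.1) holds with $\kappa=|U|$.*

Thus solving $\mathrm P(G)$ with $n=15|S|\kappa$ distinguishes case a) from case b).

**Proof.** The letters are the pairs $(p,\sigma)$ with $p\in U$ and $\sigma:\mathcal V_p\to\Lambda$. Write $\omega_g=(p_g,\sigma_g)$.

An edge $\{g,gs\}$ is *active* if $p_{gs}=p_gs$ and $\sigma_g,\sigma_{gs}$ agree on their common variables. A site $g$ is *bad* if $\sigma_g$ violates a constraint $e$ with $p_g\in\Gamma_e$, or if some edge $\{g,gs\}$ with $p_gs\in U$ is not active. Otherwise it is *good*. Define $D_\omega:\ell^2(G)\to\ell^2(G,\mathbb C^{|S|+1})$ and $A_\omega$ by
$$(D_\omega x)_g=\Big(\big(\mathbf 1_{\{g,gs\}\text{ active}}\,(x_g-x_{gs})\big)_{s\in S},\ \mathbf 1_{g\text{ bad}}\,x_g\Big),\qquad A_\omega=\begin{pmatrix}0&D_\omega^{\top}\\ D_\omega&-\tau I\end{pmatrix}.$$
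This is a rule of range $1$.

Divide $G$ into *classes* according to the value of $gp_g^{-1}$. Active edges stay inside a class, so $D_\omega$ is an orthogonal sum over the classes.

**a)** Let $\sigma$ be a satisfying colouring, and choose $\omega$ with $\omega_p=(p,\sigma|_{\mathcal V_p})$ for $p\in U$. Then $U$ is a class with no bad site, so $D_\omega\chi_U=0$. Hence $A_\omega(\chi_U,0)=0$ and $\nu(a)=0$.

**b)** We first show that $\|D_\omega x\|\ge\tau\|x\|$ for all $\omega$ and $x$. We may assume that $x$ is supported in one class. After a translation, this class is $\{g:p_g=g\}\subset U$.

Let $z$ equal $x$ on the good sites of the class and vanish elsewhere. Its support is consistent, and $\|x-z\|\le\|D_\omega x\|$. Every edge of $U$ that touches the support of $z$ is active. Therefore
$$\|\nabla z\|\le\|D_\omega x\|+\|\nabla(x-z)\|\le\big(1+\sqrt{2|S|}\big)\|D_\omega x\|.$$
By (4.1), $\|x\|\le\|z\|+\|x-z\|\le3|S|\kappa\|D_\omega x\|$, as claimed.

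For real $\lambda$ with $|\lambda|\le\tau/2$, the lower right block of $A_\omega-\lambda I$ is invertible. Its Schur complement is
$$-\lambda I+(\tau+\lambda)^{-1}D_\omega^\top D_\omega\ \ge\ (-\tau/2+2\tau/3)\,I>0.$$
So the self-adjoint operator $A_\omega$ has no spectrum in $[-\tau/2,\tau/2]$.

**c)** If $U$ were consistent, then $\sigma_p(v)$ would be constant on each connected set $K_v$, and we would obtain a satisfying colouring. So every $z$ with consistent support has a zero. Summing along paths from this zero gives $|z_p|^2\le|U|\,\|\nabla z\|^2$ for all $p\in U$. ∎

## 5 Main results and proofs

### 5.1 The algorithm

**Proposition 5.1.** *Given a periodic tree decomposition for $Z$ of width $w$ and size $L$, one can compute $\nu_Z(a)$ to within $1/n$ in time $(NL)^{O(w)}$.*

**Proof.** *Step 1: finite windows.* Choose an integer $\ell\ge3\pi MLn$ with $\ell=O(Ln)$, and put $R=\ell+L$. For a node $t_0$, let $W(t_0)$ be the set of sites in $Z$ all of whose nodes have distance less than $R$ from $t_0$. We claim that
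$$\nu_Z(a)\le\min_{t_0}\nu_{W(t_0)}(a)\le\nu_Z(a)+\tfrac1{3n}.\tag{5.1}$$
By equivariance, $t_0$ need only run through the at most $L$ orbit representatives. The first inequality is clear.

For the second, choose a root in each component of $T$. Let $\operatorname{dep}(g)$ be the least depth of a node of $g$, or $0$ if there is none. By (T2), the depths of two sites in one bag differ by at most $L$.

Let $\psi_j=\sqrt{2/\ell}\,\sin(\pi j/\ell)$ for $0\le j\le\ell$, and $\psi_j=0$ otherwise. This is a unit vector in $\ell^2(\mathbb Z)$, at distance $2\sin(\pi/2\ell)\le\pi/\ell$ from its shift. Let $x\neq 0$ be supported in $Z$. By (T1), Lemma 2.1 applies to $\varphi_k(g)=\psi_{\operatorname{dep}(g)-k}$ with $\theta=\pi L/\ell$. At a cost of $1/(3n)$ in the quotient $\|A_\omega x\|/\|x\|$, we may thus assume that $k<\operatorname{dep}(g)<k+\ell$ on the support of $x$.

The nodes of each site in this support lie in a single component of the forest of nodes of depth greater than $k$. Split $x$ according to these components. By (T1), no ball $gB_r$ meets the supports of two parts, so the images of the parts under $A_\omega$ are orthogonal. Hence one part has a quotient no larger than that of $x$. This part is supported in $W(t_0)$, where $t_0$ is the top node of its component. This proves (5.1).

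*Step 2: polynomially many values per site.* The window $W=W(t_0)$ can be exponentially large, but $|W|\le w2^{O(R)}$. We therefore use the floating point numbers
$$\mathbb F=\{j2^{-i}:\ i,j\in\mathbb Z,\ |j|\le2K,\ 0\le i\le E\},\qquad K=24Mn.$$
Here $E=O(R)$ is chosen so that $2^{-E}\sqrt{2m|W|}\le1/K$. Thus $|\mathbb F|\le(nL)^{O(1)}$.

For real $y$ with $|y|\le1$, take the largest $i\le E$ with $2^i|y|\le2K$, and round $2^iy$ towards zero. This gives $y'\in\mathbb F$ with $|y-y'|\le|y|/K+2^{-E}$. Applied to all real coordinates of a unit vector $x$ supported in $W$, it gives a vector $x'$ supported in $W$ with $\|x-x'\|\le2/K$. Consequently
$$\frac{\|A_\omega x'\|}{\|x'\|}\le\|A_\omega x\|+\frac{8M}K=\|A_\omega x\|+\frac1{3n}.$$

By bisection in $\rho\in[0,M]$, it now suffices to decide whether
$$Q(\omega,x)=\|A_\omega x\|^2-\rho^2\|x\|^2$$
is negative for some $\omega$ and some $x$ supported in $W$ with coordinates in $\mathbb F$.

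*Step 3: minimising $Q$.* A *state* of a node $t$ assigns to each site of $\beta(t)$ a letter and a vector in $(\mathbb F+i\mathbb F)^m$, the vector being zero outside $Z$. There are $(NL)^{O(w)}$ states. By (T1), we have $Q=\sum_tQ_t$, where
$$Q_t=\sum_{g:\,t(g)=t}\big(\|(A_\omega x)_g\|^2-\rho^2\|x_g\|^2\big)$$
depends only on the state of $t$.

Let $t^-\to t$ be an oriented edge of $T$, and let $\xi$ be a state of $t$. Put $f_0(t^-\to t,\xi)=0$ if all vectors in $\xi$ vanish, and $+\infty$ otherwise. For $j\ge1$ put
$$f_j(t^-\to t,\xi)=Q_t(\xi)+\sum_{t'\sim t,\ t'\ne t^-}\ \min_{\xi'}f_{j-1}(t\to t',\xi'),\tag{5.2}$$
where $\xi'$ runs through the states of $t'$ that agree with $\xi$ on $\beta(t)\cap\beta(t')$. Define $f_R(t_0,\xi)$ by the same formula, summing over all neighbours of $t_0$.

Consider states on the ball of radius $R$ around $t_0$ that agree along all edges. By (T2), they are the restrictions of a single pair $(\omega,x)$ on the union of the bags. Again by (T2), $x$ vanishes on the bags at distance $R$ if and only if it is supported in $W$. In that case $Q_t=0$ at every node of distance at least $R$. Hence $\min Q=\min_\xi f_R(t_0,\xi)$.

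The table $f_j(t^-\to t,\cdot)$ depends only on $j$ and on the $H$-orbit of the edge. So only $O(LR)$ tables are needed, although the ball may have exponentially many nodes. Their finite entries have a common denominator of polynomial length and modulus at most $2^{O(R)}$. The time bound follows. ∎

**Theorem 5.2 (Upper bounds).** *For all fixed $r$ and $m$, the problem $\mathrm P(G)$ can be solved deterministically in time*

*a) $N^{O(1)}$ if $G$ is virtually free;*

*b) $N^{O(\log n)}$ if $G$ is virtually a closed orientable surface group of genus at least $2$;*

*c) $N^{O(n^{d-1})}$ if $G$ has polynomial growth of degree $d\ge2$.*

**Proof.** By (2.1), it suffices to compute $\nu(a)$ and $\nu(a^*)$.

Suppose $G_0$ has finite index $k$ in $G$. Right coset representatives identify $\ell^2(G,\mathbb C^m)$ with $\ell^2(G_0,\mathbb C^{mk})$, and $\Sigma^G$ with $(\Sigma^k)^{G_0}$. A rule on $G$ becomes a rule on $G_0$ of bounded range and polynomial length, with the same $\nu$.

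So we may assume that $G$ is one of the groups in Proposition 3.1. Now apply Propositions 3.1 and 5.1 with $2n$ in place of $n$. ∎

**Corollary 5.3 (Inclusions for the pseudospectrum).** *Within the same time bounds, given also a rational $\varepsilon\in[0,1]$, one can compute a finite union of discs $\Omega$ such that, almost surely,*
$$\operatorname{Spec}_\varepsilon A\subset\Omega\subset\operatorname{Spec}_{\varepsilon+4/n}A.$$
*If $A$ is normal and $\varepsilon=0$, then $\Omega$ is within Hausdorff distance $4/n$ of $\operatorname{Spec}A$.*

**Proof.** Compute $\mu(A-\lambda I)$ to within $1/n$ at the $O(n^2)$ points $\lambda\in n^{-1}\mathbb Z[i]$ with $|\lambda|\le M+2$. Take the closed discs of radius $1/n$ around the points where the result is at most $\varepsilon+2/n$. The inclusions hold because $\mu(A-\lambda I)$ is $1$-Lipschitz in $\lambda$. For normal $A$, it equals $\operatorname{dist}(\lambda,\operatorname{Spec}A)$. ∎

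### 5.2 Optimality

**Theorem 5.4 (Lower bounds).** *Assume ETH. The following hold already for real symmetric operators with $r=1$ and $m=|S|+2$.*

*a) If $G$ is not virtually free, then $\mathrm P(G)$ cannot be solved in time $N^{O(1)}$.*

*b) If $G$ is a closed orientable surface group of genus at least $2$, with its standard generators, then $\mathrm P(G)$ cannot be solved in time $N^{o(\log N)}$.*

*c) If $G$ has polynomial growth of degree $d\ge2$ and $0<c<d-1$, then $\mathrm P(G)$ cannot be solved in time $N^{O(n^{d-1-c})}$. This remains true on inputs with $N\le n^C$.*

**Proof.** For a) and b) we use finite connected sets $J_1,\dots,J_k\subset G$ such that
$$\text{any two of them meet, and no point lies in three of them.}\tag{5.3}$$
Given a 3-colouring instance with $v$ vertices, divide the vertices into $k$ groups of size at most $\lceil v/k\rceil$. Use $J_i$ as the connected set of every variable in group $i$. Let $\Gamma_e$ be the intersection of the two sets belonging to the ends of $e$, and let $U=\bigcup_iJ_i$.

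This layout has load at most $2\lceil v/k\rceil$. By Proposition 4.1 with $\kappa=|U|$, colourability is decided by one instance of $\mathrm P(G)$, of length
$$N\le\big(|U|\,2^{v/k+1}\big)^C.\tag{5.4}$$
The instance is written down in time polynomial in $N$ and $v$.

**a)** Fix $k$. By (F3), the Cayley graph has a $k\times k$ grid minor, with finite branch sets. Let $J_i$ be the union of the branch sets in row $i$ and in column $i$. Then (5.3) holds.

These sets do not depend on the instance, so they can be built into the program. By (5.4), a polynomial algorithm for $\mathrm P(G)$ would decide 3-colourability in time $C_k2^{C'v/k}$, with $C'$ independent of $k$. For large $k$ this contradicts (F1).

**b)** Let $F_0=\{o\}$, and let $F_{i+1}$ be the union of the closed faces meeting $F_i$. The vertex set of $F_i$ lies between $B_i$ and $B_{2\gamma i}$. Let $\Delta_i$ be the boundary of the outer face of the 1-skeleton of $F_i$. Each $\Delta_i$ is connected. They are pairwise disjoint, because $F_i$ lies in the interior of $F_{i+1}$.

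Consider the rays $\{(s_1')^js_1^t:t\ge0\}$ for $1\le j\le k$. Abelianising shows that they are disjoint and that $|(s_1')^js_1^t|\ge t$. Each starts in $F_k$, and so meets each of $\Delta_{k+1},\dots,\Delta_{2k}$ at some $t\le4\gamma k$.

Let $J_j$ consist of the vertices of $\Delta_{k+j}$ and of the $j$th ray up to $t=4\gamma k$. Then (5.3) holds, and these sets lie in a ball of radius $O(k)$ and can be computed in time $2^{O(k)}$. With $k=\lceil\sqrt v\,\rceil$, (5.4) gives $N\le2^{O(\sqrt v)}$. Time $N^{o(\log N)}$ would then be $2^{o(v)}$, contradicting (F1).

**c)** Take a constraint graph from (F2), without isolated variables. Put $\ell=\lceil|\mathcal E|^{1/(d-1)}\rceil$ and $U=B_{2\ell}$.

*The layout.* Fix a geodesic word for each element of $B_{2\ell}$, and one further geodesic word of length $\ell$. Let $\pi:\mathcal V\to B_\ell$ be a placement of the variables.

For a constraint $e=(v,v')$, start at $\pi(v)$, follow the word for $\pi(v)^{-1}\pi(v')$, and then follow the further word. Let $\Gamma_e$ be the set of points visited. It is a connected subset of $U$ with $\ell\le|\Gamma_e|\le3\ell+1$. Put $K_v=\bigcup_{e\ni v}\Gamma_e$.

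Suppose first that the $\pi(v)$ are independent and uniform. A point $p$, its position along the path, and the element $\pi(v)^{-1}\pi(v')$ together determine $\pi(v)$ and $\pi(v')$. Therefore
$$\mathbb P(p\in\Gamma_e)\le\frac{(3\ell+1)|B_{2\ell}|}{|B_\ell|^2}\le C\ell^{1-d}\le \frac{C}{|\mathcal E|}.$$
Split $\mathcal E$ into a bounded number of matchings $\mathcal E_i$. Paths within one matching are independent, so
$$\Phi=\sum_i\sum_{p\in U}\ \prod_{e\in\mathcal E_i}\big(1+\mathbf 1_{p\in\Gamma_e}\big)$$
has expectation $O(\ell^d)$.

If some of the $\pi(v)$ are fixed, the conditional expectation of each product still factorises, so it can be computed in polynomial time. Fix the $\pi(v)$ one at a time without increasing the conditional expectation of $\Phi$. This gives, deterministically, a placement with $\Phi=O(\ell^d)$. Each point then lies in $O(\log\ell)$ of the sets $\Gamma_e$. So the load is $O(\log\ell)$, and $|\Sigma|\le\ell^{O(1)}$.

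*The gap.* Suppose the formula is unsatisfiable, and let $z$ have consistent support $U'$. Colour $v$ by $\sigma_{\pi(v)}(v)$ if $\pi(v)\in U'$, and arbitrarily otherwise. Every constraint with $\Gamma_e\subset U'$ is satisfied by this colouring. Hence the set $\mathcal E'$ of those $e$ for which $\Gamma_e$ contains a zero of $z$ has at least $\eta|\mathcal E|$ elements.

For $e\in\mathcal E'$, summation from that zero gives $\sum_{p\in\Gamma_e}|z_p|^2\le|\Gamma_e|^2\,\|\nabla(z|_{\Gamma_e})\|^2$. Together with the overlap bound and the Poincaré inequality (F4), this yields
$$\eta|\mathcal E|\,\ell\,|\bar z|^2\le2\sum_{e\in\mathcal E'}\sum_{p\in\Gamma_e}\big(|z_p|^2+|z_p-\bar z|^2\big)\le C\ell^2\log\ell\ \|\nabla z\|^2.$$
Since $|U|\le C|\mathcal E|\ell$, we conclude that
$$\|z\|^2=|U||\bar z|^2+\|z-\bar z\|^2\le C\ell^2\log\ell\ \|\nabla z\|^2.$$

So (4.1) holds with $\kappa=\lceil C\ell\sqrt{\log\ell}\,\rceil$. By Proposition 4.1, satisfiability is decided by an instance of $\mathrm P(G)$ with $n=\Theta(\ell\sqrt{\log\ell})$ and $N\le n^{C}$. For a formula of length $v$ we have $\ell^{d-1}\le v(\log v)^{O(1)}$. Time $N^{O(n^{d-1-c})}$ would therefore be $2^{o(v)}$, contradicting (F1). ∎

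## 6 Examples

### 6.1 One dimension and trees

The Feinberg–Zee operator $(Ax)_g=x_{g+1}+\omega_gx_{g-1}$, with $\omega_g=\pm1$, is given by a rule on $\mathbb Z$. Corollary 5.3 encloses its pseudospectra with error $O(1/n)$ in time $n^{O(1)}$, in place of the exponential enumeration in [3, 2].

The same holds for finitely valued Hatano–Nelson models with rational parameters, on the line, on strips and on Cayley trees. For self-adjoint models in these geometries, one obtains the almost sure spectrum itself in polynomial time.

### 6.2 A single hard operator on $\mathbb Z^2$

The alphabets in Theorem 5.4 grow with the instance. Hardness also occurs for one fixed operator.

**Theorem 6.1.** *There is a rule on $\mathbb Z^2$ with $m=2$ that has the following property. Unless $\mathrm{EXP}=\mathrm{NEXP}$, no algorithm computes $\mu(A-\lambda I)$ to within $1/n$, for given $n$ and $\lambda\in n^{-1}\mathbb Z\cap[0,1]$, in time $\exp((\log n)^{O(1)})$.*

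**Proof.** By Gottesman and Irani [23], there is a finite tile set, with horizontal and vertical matching rules and a distinguished tile, for which the following problem is NEXP-complete. Given $k$ in binary, can the $k\times k$ square be tiled with the distinguished tile in its four corners?

*Letters.* A letter consists of a tile, an arrow (up or down), an optional mark, and any subset of the flags *left*, *right*, *bottom*, *top*. A site is *good* if it passes these tests.

1. In each direction in which it has no flag, its neighbour has a matching tile and lacks the opposite flag. Such a horizontal neighbour has the same top and bottom flags and the opposite arrow. Such a vertical neighbour has the same left and right flags and the same arrow.
2. If it has both a horizontal and a vertical flag, it carries the distinguished tile.
3. If it has the bottom and left flags, it is marked and points up. We then call it *initial*.
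4. If it is marked, then either it has both the top and right flags, or it has neither and its north-east neighbour is marked.

The *successor* of a site is its neighbour in the direction of its arrow. If that direction is flagged, the successor is the right neighbour. If the right flag is also set, there is no successor and the site is *final*. Link each good site to its successor, if that is good too.

By test 1, a site has at most one incoming link, and an initial site has none. Links never go left, and vertical links preserve the arrow. So the links form disjoint paths without cycles.

By test 1 again, a path from an initial to a final site sweeps, column by column, through a correctly tiled rectangle. Tests 2–4 force this rectangle to be a square with the right corner tiles. Conversely, every such tiled square can be labelled so that it becomes such a path.

*The operator.* Let $\delta_g^\pm$ be the standard basis of $\ell^2(\mathbb Z^2,\mathbb C^2)$. Define $B$ by:

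- $B\delta_g^+=\delta_{g'}^+$ and $B\delta_{g'}^-=\delta_g^-$ for each link $g\to g'$;
- $B\delta_g^+=\delta_g^-$ at good final sites;
- $B\delta_g^-=2\delta_g^+$ at good initial sites.

All other basis vectors are sent to $0$. Then $A=B/2$ is given by a rule.

The operator $B$ is an orthogonal sum of weighted shifts. A tiled $k\times k$ square contributes a cycle of length $2k^2$ with exactly one weight $2$. A diagonal similarity of condition number at most $2$ turns this cycle into $\lambda_k$ times a cyclic permutation, where $\lambda_k=2^{1/(2k^2)}$.

Every other summand is an open chain with at most one weight $2$. Its powers have norm at most $2$, so its resolvent at $\lambda>1$ has norm at most $2/(\lambda-1)$.

Now let $\omega$ be pseudo-ergodic. If the $k\times k$ square can be tiled, then $\mu(B-\lambda_kI)=0$. Otherwise
$$\mu(B-\lambda_kI)\ \ge\ \tfrac12\min\Big\{\lambda_k-1,\ \inf_{k'\ne k}|\lambda_k-\lambda_{k'}|\Big\}\ \ge\ c\,k^{-3}$$
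with an absolute $c>0$. Take $n=Ck^3$ with $C$ large, and let $\lambda$ be a grid point nearest to $\lambda_k/2$. An algorithm as in the statement would then decide the tiling problem in time $\exp((\log k)^{O(1)})$, so that $\mathrm{NEXP}=\mathrm{EXP}$. ∎

## 7 Directions of extension

**Continuous distributions.** Suppose that the matrix entries are independent and that each diagonal is identically distributed with compact support in $\mathbb C$. Replacing the supports by $1/n$-nets changes $\mu$ by $O(1/n)$ and gives an alphabet of size $n^{O(1)}$. So Theorem 5.2 applies whenever such nets are given.

**What is not proved.** The lower bounds depend on the stated complexity hypotheses. Those in Theorem 5.4 are worst-case bounds over rules, and Theorem 6.1 does not give the sharp exponent for a fixed rule. The degree of the polynomial in Theorem 5.2 a) grows with $r$ and $m$, and we have not optimised it. For non-normal operators the error is controlled in the level $\varepsilon$, as in [1], and not in the Hausdorff distance to the spectrum.

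**Other groups.** Propositions 4.1 and 5.1 hold on every finitely generated group. We leave open the exact cost for lattices in higher-dimensional hyperbolic spaces and for products of free groups.

## References

[1] S. N. Chandler-Wilde, M. Lindner, C. Seifert, Localisation of pseudospectra on discrete groups, arXiv:2607.29354.

[2] S. N. Chandler-Wilde, R. Chonchaiya, M. Lindner, On spectral inclusion sets and computing the spectra and pseudospectra of bounded linear operators, *J. Spectr. Theory* 14 (2024), 719–804.

[3] S. N. Chandler-Wilde, R. Chonchaiya, M. Lindner, On the spectra and pseudospectra of a class of non-self-adjoint random matrices and operators, *Oper. Matrices* 7 (2013).

[4] P. Hege, M. Moscolari, S. Teufel, Computing the spectrum and pseudospectrum of infinite-volume operators from local patches, arXiv:2403.19055.

[5] M. Wittig, Spectral and pseudospectral approximation of finite-interaction-range operators in doubling metric measure spaces, arXiv:2608.03526.

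[6] A. Buchinger, M. Lindner, M. Wittig, Localizing spectra and pseudospectra of a class of unbounded operators on Hilbert space, arXiv:2611.34335.

[7] M. Lindner, T. Schmidt, Recycling Givens rotations for the efficient approximation of pseudospectra of band-dominated operators, arXiv:1606.03941.

[8] E. B. Davies, Spectral theory of pseudo-ergodic operators, *Comm. Math. Phys.* 216 (2001).

[9] J. Špakula, R. Willett, A metric approach to limit operators, *Trans. Amer. Math. Soc.* 369 (2017).

[10] B. S. Baker, Approximation algorithms for NP-complete problems on planar graphs, *J. ACM* 41 (1994).

[11] D. Eppstein, Diameter and treewidth in minor-closed graph families, *Algorithmica* 27 (2000).

[12] D. Bienstock, G. Muñoz, LP formulations for polynomial optimization problems, *SIAM J. Optim.* 28 (2018).

[13] N. Schuch, J. I. Cirac, Matrix product state and mean-field solutions for one-dimensional systems can be found efficiently, *Phys. Rev. A* 82 (2010).

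[14] S. Kisfaludi-Bak, Hyperbolic intersection graphs and (quasi)-polynomial time, *Proc. SODA* 2020.

[15] M. Grohe, The complexity of homomorphism and constraint satisfaction problems seen from the other side, *J. ACM* 54 (2007).

[16] D. Marx, On the optimality of planar and geometric approximation schemes, *Proc. FOCS* 2007.

[17] D. Marx, A. Sidiropoulos, The limited blessing of low dimensionality, *Proc. SoCG* 2014.

[18] R. Impagliazzo, R. Paturi, F. Zane, Which problems have strongly exponential complexity?, *J. Comput. System Sci.* 63 (2001).

[19] I. Dinur, The PCP theorem by gap amplification, *J. ACM* 54 (2007).

[20] D. Kuske, M. Lohrey, Logical aspects of Cayley-graphs: the group case, *Ann. Pure Appl. Logic* 131 (2005).

[21] N. Robertson, P. D. Seymour, Graph minors V. Excluding a planar graph, *J. Combin. Theory Ser. B* 41 (1986).

[22] M. T. Barlow, *Random Walks and Heat Kernels on Graphs*, Cambridge University Press, 2017.

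[23] D. Gottesman, S. Irani, The quantum and classical complexity of translationally invariant tiling and Hamiltonian problems, *Theory Comput.* 9 (2013).

[24] C. Druţu, M. Kapovich, *Geometric Group Theory*, American Mathematical Society, 2018.
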